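\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cpr}{\mathcal{P}^{(r)}(t)}
\newcommand{\cprk}{\mathcal{P}^{(r,k)}(t)}
\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\snrk}{S_n^{(r,k)}}
\newcommand{\zz}{\mathbb{Z}}

\title{A Short Proof of the Stanley--Wang Theorem\\
on Dual $(r,k)$-Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of $n$ positive integers is an \emph{$(r,k)$-parking function} if its $j$th smallest term is at most $k+(j-1)r$ for every $j$. Let $F_n^{(r,k)}$ be the Frobenius characteristic of the permutation action of $\sn$ on these sequences. Stanley and Wang showed that for $0<k<rn$, the coefficient of $t^n$ in $-\bigl(\sum_j F_j^{(r,1)}t^j\bigr)^{-k}$ is the Frobenius characteristic of an explicit set of ``dual'' sequences. We give a short, self-contained proof. The conditions defining a dual sequence say exactly that its least term is a lower bound for an associated walk, and the resulting count telescopes under cyclic shifts. We also obtain a proof by paths of their rotation proposition, which they had asked for.
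\end{abstract}

\section{Introduction}

A \emph{parking function} of length $n$ is a sequence of $n$ positive integers whose terms, once sorted as $b_1\le\cdots\le b_n$, satisfy $b_j\le j$. Konheim and Weiss \cite{kw} found that there are $(n+1)^{n-1}$ of them, and Pollak (see \cite{riordan}) explained this number by rotating a circle of $n+1$ parking spaces. Given positive integers $r$ and $k$, the bounds $b_j\le k+(j-1)r$ define the larger class of \emph{$(r,k)$-parking functions}.

Our notation for symmetric functions is that of \cite[Ch.~7]{ec2}, and only one fact about them is needed. Let $\sn$ act on a finite set of sequences of length $n$ by permuting coordinates. Each orbit contains one weakly increasing sequence. If the values in that sequence have multiplicities $m=(m_1,m_2,\dots)$, then the orbit contributes $h_m:=h_{m_1}h_{m_2}\cdots$ to the Frobenius characteristic $\mathrm{ch}$ of the action. Here $h_j$ is the complete symmetric function, with $h_0=1$. For instance, the parking functions of length two form the orbits of $11$ and $12$, which give $h_2+h_1^2$.

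Write $[N]=\{1,\dots,N\}$, and let $C(n,N)$ be the set of $N$-tuples of nonnegative integers with sum $n$. The \emph{content} of a sequence in $[N]^n$ is the vector $m\in C(n,N)$ in which $m_i$ counts the terms equal to $i$. Thus contents index the weakly increasing sequences in $[N]^n$. With $H(t)=\sum_{j\ge0}h_jt^j$, and with $[t^n]$ extracting the coefficient of $t^n$, we have
\begin{equation}\label{eq:H}
 \sum_{m\in C(n,N)}h_m=[t^n]H(t)^N.
\end{equation}

Let $F_n^{(r,k)}$ be the Frobenius characteristic of the set of $(r,k)$-parking functions of length $n$, so that $F_0^{(r,k)}=1$. Put
\[
 \cprk=\sum_{n\ge0}F_n^{(r,k)}t^n,\qquad \cpr=\mathcal{P}^{(r,1)}(t).
\]
Stanley and Wang \cite[Thm.~3.1]{sw} proved that $\cpr^k=\cprk$ for $k\ge1$. Their main theorem \cite[Thm.~4.1]{sw}, which is Theorem~\ref{thm:G} below, concerns the negative powers
\begin{equation}\label{eq:G}
 \cpr^{-k}=1-\sum_{n\ge1}G_n^{(r,k)}t^n .
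\end{equation}
It exhibits, whenever $rn>k$, a set $\snrk$ with Frobenius characteristic $G_n^{(r,k)}$. For $r=k=1$ this is the set of Gessel's prime parking functions, which Kalikow counted by a rotation argument (see \cite[Exer.~5.49(f)]{ec2}, and \cite{dgo} for another such argument).

The only earlier proof of the general theorem that we know of is the original one. It rests on a proposition \cite[Prop.~4.4]{sw} counting the members of $\snrk$ in each rotation class. That proposition is established through six lemmas, which reduce periodic classes to aperiodic ones and then list the members of an aperiodic class. Stanley and Wang remark that they could find no second proof, and they ask for one in terms of paths.

The proof given here needs neither the reduction nor the list. Its new ingredient is Proposition~\ref{prop:walk}, which identifies the orbits of $\snrk$ with pairs consisting of a walk and a positive lower bound for its heights. Such pairs are counted by an identity of Dwass \cite{dwass}, proved in a few lines in Section~\ref{sec:cyc}. In Section~\ref{sec:pow} the same identity gives the coefficients of all powers of $\cpr$, so no result of \cite{sw} is assumed.

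\medskip
\textsc{Note.} The ideas in Sections~\ref{sec:cyc} and~\ref{sec:pow} are classical. Dwass's identity extends the cycle lemma of Dvoretzky and Motzkin \cite{dm} and was itself generalized by Graham \cite{graham}. We prove it by moving the first step of a walk to the end, a device that goes back to Dyson's proof of a formula of Kac \cite{kac}. The method of Section~\ref{sec:pow} is essentially that of Raney \cite{raney}. Encoding contents as walks is also standard; see \cite{hkmny} for a recent application to prime parking functions.

\section{Cyclic shifts of a walk}\label{sec:cyc}

We regard $x=(x_1,\dots,x_N)\in\zz^N$ as the steps of a walk with heights $s_0=0$ and $s_i=x_1+\cdots+x_i$. Define
\[
 \mu(x)=\max\{0,\ \min(s_1,\dots,s_N)\},\qquad
 \sigma x=(x_2,\dots,x_N,x_1).
\]
Thus $\mu(x)$ counts the positive integers $w$ such that $w\le s_i$ for all $i\in[N]$.

\begin{lem}[Dwass]\label{lem:cyc}
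Let $X\subset\zz^N$ be a finite set, closed under $\sigma$, whose elements all have sum $k>0$. Let $f$ be a function from $X$ to a rational vector space with $f(\sigma x)=f(x)$. Then
\[
 \sum_{x\in X}\mu(x)f(x)=\frac kN\sum_{x\in X}f(x).
\]
\end{lem}

\begin{proof}
Put $\ell(x)=\min(s_0,\dots,s_{N-1})$ and $M=\min(s_1,\dots,s_N)$. The heights of $\sigma x$ at times $0,\dots,N-1$ are $s_1-x_1,\dots,s_N-x_1$, so $M=x_1+\ell(\sigma x)$. Since $s_N>s_0$, we also have $\min(0,M)=\min(s_0,\dots,s_N)=\ell(x)$. Hence
\[
 \mu(x)=M-\min(0,M)=x_1+\ell(\sigma x)-\ell(x).
\]
Multiply by $f(x)$ and sum over $X$. Because $\sigma$ permutes $X$ and preserves $f$, the terms involving $\ell$ cancel, leaving $\sum_x x_1f(x)$. For the same reason the $N$ sums $\sum_x x_if(x)$, $i\in[N]$, are equal, and their total is $k\sum_x f(x)$.
\end{proof}

For $m\in C(n,N)$ we write $rm-\mathbf 1$ for the walk with steps $rm_i-1$, and $\mathbf 1-rm$ for its negative. Either walk determines $m$, and $h_m$ is unchanged by cyclic shifts. We may therefore take $f=h_m$ in Lemma~\ref{lem:cyc}.

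\section{The powers of $\cpr$}\label{sec:pow}

In this section we use the walks $\mathbf 1-rm$ to recover two results of \cite[\S\S2--3]{sw}.

\begin{thm}\label{thm:pow}
For $k\ge1$ we have $\cpr^k=\cprk$. Moreover, for all $k\in\zz$ and $n\ge0$,
\begin{equation}\label{eq:pow}
 (rn+k)\,[t^n]\cpr^k=k\,[t^n]H(t)^{rn+k}.
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $k\ge1$, and put $L=rn+k$. All $(r,k)$-parking functions of length $n$ lie in $[L]^n$. Let $b\in[L]^n$ be weakly increasing with content $m$, and put $c_i=m_1+\cdots+m_i$. The walk $\mathbf 1-rm$ has heights $s_i=i-rc_i$ and ends at $s_L=k$. We claim that $b$ is an $(r,k)$-parking function if and only if
\begin{equation}\label{eq:first}
 s_i<k\qquad(0\le i<L).
\end{equation}
Indeed, if $b_j>i:=k+(j-1)r$, then $i<L$ and $c_i\le j-1$, so $s_i\ge k$. Conversely, if $s_i\ge k$ with $i<L$, then $k+rc_i\le i<L$, so $c_i<n$ and $b_{c_i+1}>i\ge k+rc_i$.

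Give a step $1-rj$, $j\ge0$, the weight $h_jt^j$. A walk ending at $k$ whose weight has degree $n$ in $t$ necessarily has $rn+k$ steps. By the claim, $\cprk$ is therefore the total weight of all walks that stay below $k$ until they end at $k$. No step exceeds $1$, so cutting at the first visits to $1,\dots,k-1$ identifies such a walk with an arbitrary $k$-tuple of walks counted by $\cpr$. Hence $\cprk=\cpr^k$.

Condition \eqref{eq:first} also says that the steps, read from last to first, have positive partial sums. The first of these sums is at most $1$. Thus $\mu$ of the reversed sequence of steps is $1$ if \eqref{eq:first} holds and $0$ otherwise. Reversal permutes $C(n,L)$ and preserves $h_m$, so Lemma~\ref{lem:cyc} and \eqref{eq:H} give
\[
 F_n^{(r,k)}=\sum_{m\in C(n,L)}\mu(\mathbf 1-rm)\,h_m=\frac kL\,[t^n]H(t)^L .
\]
This proves \eqref{eq:pow} for $k\ge1$.

Finally, if $A(t)$ is a power series with constant term $1$, then for every integer $z$ we have $[t^n]A(t)^z=\sum_{j=0}^n\binom zj[t^n](A(t)-1)^j$. For fixed $n$, both sides of \eqref{eq:pow} are therefore polynomials in $k$. They agree for $k\ge1$, and hence for all $k\in\zz$.
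\end{proof}

\section{Dual parking functions}\label{sec:dual}

We now turn to the walks $rm-\mathbf 1$. Fix positive integers $n,r,k$ with
\[
 N:=rn-k>0,
\]
and put $q(w)=\lceil w/r\rceil$. Following \cite{sw}, let $\snrk$ consist of all rearrangements of the integer sequences $b_1\le\cdots\le b_n$ that satisfy the conditions below, where $w=b_1$:
\begin{enumerate}
\item[\textbf{I.}] $1\le w\le k$ and $b_n-w<N$;
\item[\textbf{II.}] $b_{q(w)}=w$;
\item[\textbf{III.}] $b_j\le(j-1)r$ for each $j$ with $b_j>w$.
\end{enumerate}
Condition II makes sense because $w\le k<rn$ gives $q(w)\le n$. Since $w\le(j-1)r$ for $j>q(w)$, it is equivalent to require that $b$ begin with $q(w)$ copies of some $w\in[k]$ and that $b_j\le\min\{(j-1)r,\,w-1+N\}$ for $j>q(w)$.

\begin{thm}[Stanley and Wang]\label{thm:G}
If $rn-k>0$, then $G_n^{(r,k)}=\mathrm{ch}\,\snrk$.
\end{thm}

For $m\in C(n,N)$ and $w\ge1$, let $b(m,w)$ be the weakly increasing sequence with $m_i$ terms equal to $w+i-1$ for each $i\in[N]$. We will count the admissible values of $w$ for each $m$.

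\begin{ex}
Take $r=2$, $k=6$ and $n=4$, so that $N=2$. The table lists the weakly increasing members $b(m,w)$ of $S_4^{(2,6)}$, where $w$ is the least term.
\[
\begin{array}{c|c|c|l}
 m & \text{heights of }2m-\mathbf 1 & \mu(2m-\mathbf 1) & \text{sequences}\\ \hline
 (4,0) & 7,\ 6 & 6 & 1111,\ 2222,\ \dots,\ 6666\\
 (0,4) & -1,\ 6 & 0 & \text{none}\\ \hline
 (3,1) & 5,\ 6 & 5 & 1112,\ 2223,\ \dots,\ 5556\\
 (1,3) & 1,\ 6 & 1 & 1222\\ \hline
 (2,2) & 3,\ 6 & 3 & 1122,\ 2233,\ 3344
\end{array}
\]
Each row contains $\mu(2m-\mathbf 1)$ sequences. In each of the three cyclic classes, including the periodic one, the average of $\mu$ is $k/N=3$. The Frobenius characteristic is $6h_4+6h_3h_1+3h_2^2=3\,[t^4]H(t)^2$.
\end{ex}

The pattern in the rows holds in general, and it is the key to the theorem.

\begin{prop}\label{prop:walk}
The map $(m,w)\mapsto b(m,w)$ is a bijection from the pairs with $m\in C(n,N)$ and $1\le w\le\mu(rm-\mathbf 1)$ onto the weakly increasing members of $\snrk$.
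\end{prop}

\begin{proof}
Condition II follows from I and III: we have $(q(w)-1)r<w$, so III rules out $b_{q(w)}>w$.

The weakly increasing sequences of $n$ positive integers with $b_n-b_1<N$ are the sequences $b(m,w)$ with $m_1>0$. Each arises once, with $w=b_1$. Since $\mu(rm-\mathbf 1)\ge1$ also forces $m_1>0$, we need consider only such pairs. Put $c_i=m_1+\cdots+m_i$, so that $rm-\mathbf 1$ has heights $s_i=rc_i-i$. It remains to show that $w\le k$ and III together are equivalent to the inequalities $w\le s_i$, $i\in[N]$. There are three kinds of index $i$.
\begin{itemize}
\item If $i=N$, then $s_i=k$ and the inequality is $w\le k$.
\item If $i<N$ and $m_{i+1}>0$, then the value $w+i$ first occurs in $b(m,w)$ at position $c_i+1$. Condition III for the terms with this value thus says that $w+i\le rc_i$, which is $w\le s_i$. These values account for all terms greater than $w$.
\item If $i<N$ and $m_{i+1}=0$, then $s_i=s_{i+1}+1$, so the inequality for $i$ follows from the one for $i+1$.
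\end{itemize}
The first two kinds give exactly $w\le k$ and III, and they imply the third by downward induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
The orbit of $b(m,w)$ contributes $h_m$, and the steps of $rm-\mathbf 1$ add up to $rn-N=k$. By Proposition~\ref{prop:walk}, Lemma~\ref{lem:cyc} and \eqref{eq:H},
\[
 \mathrm{ch}\,\snrk=\sum_{m\in C(n,N)}\mu(rm-\mathbf 1)\,h_m=\frac kN\,[t^n]H(t)^N .
\]
By \eqref{eq:pow} with $-k$ in place of $k$, this is $-[t^n]\cpr^{-k}$, which equals $G_n^{(r,k)}$ by \eqref{eq:G}.
\end{proof}

Restricting the sum to one cyclic class gives the rotation proposition \cite[Prop.~4.4]{sw}. Residues modulo $N$ are taken in $[N]$.

\begin{cor}\label{cor:rot}
Let $a\in[N]^n$. Let $R$ be the set of increasing rearrangements of the vectors $(a_1+i,\dots,a_n+i)\bmod N$, $i\in\zz$, and let $p=\#R$. Then $\snrk$ has exactly $pk/N$ weakly increasing members $b$ for which the increasing rearrangement of $b\bmod N$ lies in $R$.
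\end{cor}

\begin{proof}
The contents of the members of $R$ form one $\sigma$-orbit $O\subseteq C(n,N)$, of size $p$. The content of $b(m,w)\bmod N$ is a cyclic shift of $m$, so it lies in $O$ if and only if $m$ does. By Proposition~\ref{prop:walk} the required number is $\sum_{m\in O}\mu(rm-\mathbf 1)$. This is $pk/N$ by Lemma~\ref{lem:cyc} with $f=1$.
\end{proof}

\textsc{Note.} The two formulas
\[
 F_n^{(r,k)}=\sum_{m\in C(n,rn+k)}\mu(\mathbf 1-rm)\,h_m,\qquad
 G_n^{(r,k)}=\sum_{m\in C(n,rn-k)}\mu(rm-\mathbf 1)\,h_m
\]
show that passing from parking functions to their duals amounts to negating the allowed steps of a walk from $0$ to $k$. Stanley and Wang also raise the problem of finding a $q$-analogue of Theorem~\ref{thm:G}, which is not addressed here.

\begin{thebibliography}{99}

\bibitem{dgo} R. Duarte and A. Guedes de Oliveira, The number of prime parking functions, arXiv:2302.04210.

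\bibitem{dm} A. Dvoretzky and Th. Motzkin, A problem of arrangements, \emph{Duke Math. J.} \textbf{14} (1947), 305--313.

\bibitem{dwass} M. Dwass, A fluctuation theorem for cyclic random variables, \emph{Ann. Math. Statist.} \textbf{33} (1962), 1450--1454.

\bibitem{graham} R. L. Graham, A combinatorial theorem for partial sums, \emph{Ann. Math. Statist.} \textbf{34} (1963), 1600--1602.

\bibitem{hkmny} P. E. Harris, S. Kara, E. McNicholas, K. Nyman and M. Yin, On statistics of prime parking functions, {\L}ukasiewicz paths, and quasisymmetric functions, arXiv:2601.20770.

\bibitem{kac} M. Kac, Toeplitz matrices, translation kernels and a related problem in probability theory, \emph{Duke Math. J.} \textbf{21} (1954), 501--509.

\bibitem{kw} A. G. Konheim and B. Weiss, An occupancy discipline and applications, \emph{SIAM J. Appl. Math.} \textbf{14} (1966), 1266--1274.

\bibitem{raney} G. N. Raney, Functional composition patterns and power series reversion, \emph{Trans. Amer. Math. Soc.} \textbf{94} (1960), 441--451.

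\bibitem{riordan} J. Riordan, Ballots and trees, \emph{J. Combin. Theory} \textbf{6} (1969), 408--411.

\bibitem{ec2} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2, Cambridge University Press, 1999.

\bibitem{sw} R. P. Stanley and Y. Wang, Some aspects of $(r,k)$-parking functions, \emph{J. Combin. Theory Ser. A} \textbf{159} (2018), 54--78; arXiv:1604.07897.

\end{thebibliography}

\end{document}
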